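\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
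\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Exactness and optimal error estimates of the real-stretched uniaxial PML method for time-domain electromagnetic scattering problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Yang and Zhang proved an exponential error bound for the uniaxial perfectly matched layer (PML) with real coordinate stretching, applied to the time-dependent Maxwell equations outside a perfect conductor. Their bound grows polynomially with the final time $T$ and requires nine or ten time derivatives of the source. We determine the true size of the error. Let $D$ be the stretched thickness of the layer and let the wave speed be one. The error vanishes for every source if and only if $T\le 2D$. With the parameters of Wei, Yang and Zhang, this holds for all $T$ once their exponential factor is at most $e^{-1/2}$. If $\tau=T-2D>0$ and $T/D$ is bounded, the worst-case error for sources with $k\ge1$ integrable time derivatives has the order $\min\{\tau,1\}^{k-1}\min\{\tau,1,D^{-1}\}$. This holds for every Lipschitz obstacle, trapping or not, if $k$ is large enough, and for all $k\ge1$ up to a factor $\log^2(2+\tau)$. We also show that the dependence on $T/D$ cannot be removed.
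\end{abstract}

\section{Introduction}

We study the error made in truncating the following problem of transient scattering by a perfect conductor:
\begin{equation}\label{maxwell}
\begin{cases}
\na\times E+\mu\pa_tH=0,\quad \na\times H-\varepsilon\pa_tE=J&\text{in }\cO\times(0,T),\\
n\times E=0&\text{on }\G\times(0,T),\\
E(\cdot,0)=H(\cdot,0)=0&\text{in }\cO.
\end{cases}
\end{equation}
Here $\varepsilon,\mu>0$ are constants, $\Om\subset\R^3$ is a bounded Lipschitz open set (possibly empty) with boundary $\G$, and $\cO=\R^3\setminus\ov\Om$. The cuboid $B_1=\{|x_j|<L_j/2,\ j=1,2,3\}$, with boundary $\G_1$, contains $\ov\Om$, and $J$ is supported in $\Om_1=B_1\setminus\ov\Om$. The fields have bounded support at each time, so the radiation condition is automatic. Sealed cavities contribute no truncation error, and we therefore take $\cO$ to be connected.

Wei, Yang and Zhang introduced for \eqref{maxwell} a perfectly matched layer (PML) based on a real coordinate stretching, first in a ball \cite{WYZ20} and then in a cuboid \cite{WYZ21}. In the uniaxial version the stretching factors are $1+T\sigma_j(x_j)$, where $\sigma_j$ is a power of degree $m$ that rises from $0$ to $\sigma_0$ across a layer of thickness $d$. For $m=1$ and $d\ge1$ with $\max_jL_j\le C_0d$, their main theorem \cite[Theorem 4.7]{WYZ21} bounds the error $e=(E^p-E,H^p-H)$ of the PML solution by
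\begin{equation}\label{old}
\|e\|_{L^2(0,T;H(\curl,\Om_1))}\le CT^5d^2(1+\sigma_0T)^{15}e^{-\beta}\|J\|_{H^{10}(0,T;L^2)},\qquad
\beta=\frac{\sqrt{\varepsilon\mu}\,\sigma_0d}{m+1}.
\end{equation}
It also gives an $L^\infty$ estimate in time, with $T^{11/2}$ and $H^9$ in place of $T^5$ and $H^{10}$. We know of no later improvement for this method.

In this paper we replace \eqref{old} by upper and lower bounds of the same order. First, the error is identically zero for all sources if and only if
\begin{equation}\label{threshold}
(1-2\beta)T\le2\sqrt{\varepsilon\mu}\,d .
\end{equation}
So for $\beta\ge1/2$ the method is exact, whatever the final time and for every integrable source. Second, we find the size of the error when \eqref{threshold} fails. Take $\varepsilon=\mu=1$ and put $D=d+\beta T$, $\tau=T-2D$ and $\tau_1=\min\{\tau,1\}$. Let $\cE_k$ be the largest error in $L^\infty(0,T;L^2(\Om_1))$ over sources of unit norm in $W^{k,1}(0,T;L^2)$ that start from rest. Theorem \ref{thm:main} shows that $\cE_0\asymp1$ and that, for $\beta$ bounded away from zero,
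\begin{equation}\label{new}
\cE_k\asymp\tau_1^{k-1}\min\{\tau_1,D^{-1}\},\qquad k\ge k_0,
\end{equation}
uniformly in $T$, $d$ and $\sigma_0$. The integer $k_0$ depends only on the geometry. One may take $k_0=6$ for $C^{1,1}$ obstacles and $k_0=1$ for smooth nontrapping ones. For $1\le k<k_0$ the upper bound loses at most $\log^2(2+\tau)$. In particular, for any fixed $\beta>0$ and $k\ge1$, $\cE_k$ tends to zero as $T\to\infty$. All results hold for arbitrary bounded nonnegative profiles and layers of any thickness, and Corollary \ref{cor} restates them in the norms of \eqref{old}. The sufficiency of \eqref{threshold} is elementary. The main work is the factor $D^{-1}$ in \eqref{new}, which must survive repeated scattering by an obstacle that may trap waves.

The PML goes back to B\'erenger \cite{Ber}, whose layer corresponds to a complex, frequency-dependent stretching. Its convergence for the time-harmonic Maxwell equations is studied in \cite{BW} and, with frequency-explicit constants, in \cite{OSWZ}. Time-domain error estimates for scalar waves are given in \cite{DJ,CW,BK,BV}, and well-posedness for Maxwell's equations in a cuboid is proved in \cite{HR}. We make no claim about that layer. Several of our tools are classical. A real stretching is a change of variables and absorbs nothing \cite{WP,Joh}, and enlarging the domain beyond the reach of the waves is a standard way of computing reference solutions. Reflection arguments were used for PMLs in \cite{DJ,CW,OSWZ}. Lemma \ref{lem:hardy} is a static estimate of the kind used in low-frequency theory \cite{Pic}. Lemma \ref{lem:smooth} follows Burq's idea \cite{Burq} of controlling a trapped field by its outgoing flux through quantitative unique continuation, with an extra variable added as in \cite{LR}.

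Section 2 fixes the notation. Section 3 contains the estimates for the scattering problem. Section 4 treats the PML method and proves the main theorem, and Section 5 lists what remains open.

\section{Functional spaces}

After replacing $E,H,J,t,\sigma_j$ by $\sqrt\varepsilon E$, $\sqrt\mu H$, $\sqrt\mu J$, $t/\sqrt{\varepsilon\mu}$, $\sqrt{\varepsilon\mu}\,\sigma_j$, we may and do assume $\varepsilon=\mu=1$. Positive constants $c,C$ depend only on $\Om$, $B_1$ and the regularity index $k$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_G$ for the norm of $L^2(G)$. Fields are extended by zero when needed. For $k\ge0$ let
\[
X_k=\{J\in W^{k,1}(0,T;L^2(\Om_1)^3):\ \pa_t^jJ(0)=0\text{ for }0\le j<k\}.
\]

For $u=(E,H)$ put $\cM u=(\na\times H,-\na\times E)$ and $M(\xi)u=(\xi\times H,-\xi\times E)$. The matrix $M(\xi)$ is real and symmetric with eigenvalues $0,\pm|\xi|$, and $\cM(\varphi u)=\varphi\cM u+M(\na\varphi)u$. For an open set $G$, let $H_0(\curl,G)$ be the closure of $C_c^\infty(G)^3$ in $H(\curl,G)$. The operator $A_G=\cM$ with domain $H_0(\curl,G)\times H(\curl,G)$ is skew-adjoint in $L^2(G)^6$. We write $S_G(t)=e^{tA_G}1_G$, $A=A_\cO$ and $A_0=A_{\R^3}$.

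Let $K_r=\{|x|<r\}$ and $\cO_r=\cO\cap K_r$. Fix $R\ge1$ with $\ov{B_1}\subset K_R$, and a real $\chi\in C_c^\infty(K_{2R})$ with $0\le\chi\le1$ and $\chi=1$ near $\ov{K_R}$. Put $\cC=M(\na\chi)$. Then
\begin{equation}\label{comm}
(\pa_t-\cM)\big((1-\chi)u\big)=(1-\chi)(\pa_t-\cM)u+\cC u .
\end{equation}

We use two known estimates. On a bounded Lipschitz domain, a field that lies in $L^2$ together with its curl and divergence, and has vanishing tangential or normal trace, belongs to $H^{1/2}$ (\cite{Cos} and a partition of unity). Elements of $(\ker A)^\perp$ are orthogonal to $(\na\varphi,0)$ for $\varphi\in C_c^\infty(\cO)$ and to $(0,\na\varphi)$ for $\varphi\in C_c^\infty(\R^3)$. So they are divergence free with $n\cdot H=0$ on $\G$, and for $r\ge R$,
\begin{equation}\label{costabel}
\|u\|_{H^{1/2}(\cO_r)}\le C_r\big(\|u\|_{\cO_{r+R}}+\|Au\|_{\cO_{r+R}}\big),\qquad u\in\dom A\cap(\ker A)^\perp .
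\end{equation}

In free space write $\xi=\rho\theta$ with $\theta\in S^2$. The group $e^{tA_0}$ has the symbol $\Pi_0+\sum_\pm e^{\pm it\rho}\Pi_\pm$, where
\[
\Pi_\pm(\theta)=\tfrac12\big(M(\theta)^2\pm M(\theta)\big),\qquad\Pi_0(\theta)=I-M(\theta)^2 .
\]
The multiplier $\Pi_0$ has a kernel of size $O(|x-y|^{-3})$. Put $f^\perp=f-\Pi_0f$. Plancherel's theorem in $t$ and the trace estimate of \cite{AH} give the local smoothing estimate $\int_\R\|e^{tA_0}f^\perp\|_{K_r}^2\,dt\le C_r\|f\|^2$. For compactly supported $f$ and real $\omega\ne0$, the outgoing solution of $(i\omega-\cM)W=f$ is
\[
R_0(\omega)f=(i\omega)^{-1}\Pi_0f+\int_0^\infty e^{-i\omega t}e^{tA_0}f^\perp dt .
\]
Consequently
\begin{equation}\label{free}
\int_\R\min\{|\omega|,1\}^2\,\|R_0(\omega)f\|_{K_r}^2\,e^{-2|\omega|}\,d\omega\le C_r\|f\|^2 .
\end{equation}

\section{Well-posedness and local estimates for the scattering problem}

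For $J\in X_0$ put $F=(-J,0)$. The unique mild solution of \eqref{maxwell} is
\[
u(t)=\int_0^te^{(t-t')A}F(t')\,dt',
\]
and $\|u(t)\|\le\|J\|_{L^1(0,t;L^2)}$. If $J\in X_k$ and $j\le k$, then $\pa_t^ju$ is the solution with source $\pa_t^jJ$. We need three further properties. The first is the finite speed of propagation.

\begin{lemma}\label{lem:speed}
Let $f,f'\in L^2(\R^3)^6$ and let $G,G_1,G_2$ be open sets.

{\rm(a)} $S_G(t)f$ is supported within distance $|t|$ of $\supp f$.

{\rm(b)} Suppose that $G_1\setminus\Sigma=G_2\setminus\Sigma$ for a closed set $\Sigma$. Then $\la S_{G_1}(t)f,f'\ra=\la S_{G_2}(t)f,f'\ra$ whenever $0<|t|\le\dist(\supp f,\Sigma)+\dist(\supp f',\Sigma)$.
\end{lemma}

\begin{proof}
Let $u=S_G(t)f$ and let $\varphi$ be real, bounded and Lipschitz. Skew-adjointness gives $\frac d{dt}\la\varphi u,u\ra=-\la M(\na\varphi)u,u\ra$. Take $\varphi=e^{2\lambda\psi}$, where $\psi$ is a truncation of $\dist(\cdot,\supp f)$. Then $\|e^{\lambda\psi}u(t)\|\le e^{\lambda|t|}\|f\|$, and (a) follows as $\lambda\to\infty$.

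If $f\in C_c^\infty(G_1)^6$ and $|t|<\dist(\supp f,\Sigma)$, then $S_{G_1}(t)f$ vanishes near $\Sigma$. It thus lies in $\dom A_{G_2}$ and equals $S_{G_2}(t)f$ by uniqueness. By density and continuity, $S_{G_1}(t)f=S_{G_2}(t)f$ for all $f$ with $0<|t|\le\dist(\supp f,\Sigma)$. For (b), split $t=t_1+t_2$ accordingly and use $\la S_G(t)f,f'\ra=\la S_G(t_1)f,S_G(-t_2)f'\ra$.
\end{proof}

The second property concerns low frequencies.

\begin{lemma}\label{lem:hardy}
Every $f\in L^2(\Om_1)^6$ can be written as $f=f_0+Ah$ with $f_0\in\ker A$ and $\|h\|\le C\|f\|$.
\end{lemma}

\begin{proof}
We claim that $\|u\|_{\cO_{3R}}\le C\|Au\|$ for $u\in\dom A\cap(\ker A)^\perp$. If not, there are such $u_n$ with $\|u_n\|_{\cO_{3R}}=1$ and $Au_n\to0$. The curl and the divergence of $(1-\chi)u_n$ are bounded in $L^2(\R^3)$, so this field is bounded in $L^6$. By \eqref{costabel}, a subsequence converges in every $L^2(\cO_r)$ and weakly in $L^6(|x|>2R)$. The limit $u\neq0$ is curl free and divergence free, and it satisfies the boundary condition.

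In $|x|>R$, both halves of $u$ are gradients of harmonic functions. They have zero flux through large spheres, because each $u_n$ is orthogonal to $(\na\chi,0)$ and $(0,\na\chi)$. Hence $u=O(|x|^{-3})$. So $u\in\ker A$, and $u\in L^{6/5}$ near infinity. This gives $0=\la u_n,u\ra\to\|u\|^2$, a contradiction.

By the claim and the Riesz theorem, there is $h$ with $\|h\|\le C\|f\|$ and $\la u,f\ra=-\la Au,h\ra$ for all $u\in\dom A\cap(\ker A)^\perp$. Thus $h\in\dom A$, and $Ah$ is the projection of $f$ onto $(\ker A)^\perp$.
\end{proof}

The third is a weak form of local smoothing that holds even for trapping obstacles. For $\nu\ge1$ and an integer $q\ge1$ put
\begin{equation}\label{weight}
\varpi(\omega)=\min\{|\omega|,1\}^q\,e^{-|\omega|^\nu}.
\end{equation}

\begin{lemma}\label{lem:smooth}
There are $\nu$, $q$ and $C$ such that, for all $f\in L^2(\cO)^6$ and all bounded intervals $I$, the field $U(\omega)=\int_Ie^{-i\omega t}e^{tA}f\,dt$ satisfies
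\[
\int_\R\varpi(\omega)^2\,\|U(\omega)\|^2_{\cO_{2R}}\,d\omega\le C\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\rho=|\omega|$, $\rho_1=\min\{\rho,1\}$ and $I=[a,b]$. If $f\in\ker A$, then $\|U\|\le2\|f\|/\rho$ and the estimate is clear. Fields of bounded support are dense in $(\ker A)^\perp=\ov{\ran A}$, so let $f$ be such a field. Then $U\in\dom A\cap(\ker A)^\perp$ has bounded support, and
\[
(i\omega-A)U=f_\omega:=e^{-i\omega a}e^{aA}f-e^{-i\omega b}e^{bA}f .
\]
Put
\[
W=R_0(\omega)f_\omega,\quad V=U-W,\quad X=\|W\|_{K_{4R}}+\|f_\omega\|,\quad Y=\|V\|_{\cO_{3R}} .
\]
By \eqref{free}, $\int\rho_1^2e^{-2\rho}X^2d\omega\le C\|f\|^2$. It therefore suffices to prove
\begin{equation}\label{goal}
Y\le C\rho_1^{1-q}e^{\rho^\nu-\rho}X,
\end{equation}
and we may assume $Y>8X$.

\emph{Step 1: the far field.} The field $V$ is an outgoing solution of $\cM V=i\omega V$ in $\cO$. So its components are outgoing solutions of the Helmholtz equation, and $V\sim e^{-i\omega|x|}V_\infty/|x|$. Poynting's theorem gives $\|V_\infty\|^2_{S^2}=|\la\cC V,V\ra|$. Skew-adjointness gives $\la\cC U,U\ra=2\operatorname{Re}\la f_\omega,\chi U\ra$. Since $V=U-W$, we obtain
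\begin{equation}\label{flux}
\|V_\infty\|_{S^2}^2\le CXY .
\end{equation}

\emph{Step 2: from the far field to a shell.} We have $(1-\chi)V=\frac{e^{-i\omega|x|}}{4\pi|x|}*\psi$, where $\psi=2\na\chi\cdot\na V+(\Delta\chi)V$. Interior regularity gives $\|\psi\|\le C(1+\rho)Y$, and hence
\begin{equation}\label{outer}
\|V\|_{\cO_{26R}}\le C(1+\rho)Y .
\end{equation}
Let a subscript $\ell$ denote the component in the spherical harmonics of degree $\ell$. Since $V_\infty(\theta)=\frac1{4\pi}\int e^{i\omega\theta\cdot y}\psi(y)\,dy$, Taylor's formula gives $\|V_{\infty,\ell}\|\le C\|\psi\|(2R\rho)^\ell/\ell!$. The finite series for the spherical Hankel function gives
\[
s|h_\ell(s)|\le\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!}(2s)^{-j}\le(1+\ell/s)^\ell .
\]
Thus $\|V_\ell(r\,\cdot)\|_{S^2}\le(1+\ell/(\rho r))^\ell\|V_{\infty,\ell}\|$ for $r>2R$. If $r\ge24R$ and $\ell\ge24R\rho$, this is at most $C(e/6)^\ell\|\psi\|$. On the shell $\mathcal S=\{24R<|x|<25R\}$ we get, for every integer $n\ge24R\rho$,
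\begin{equation}\label{shell}
\|V\|_{\mathcal S}\le C(1+n/\rho)^n\|V_\infty\|_{S^2}+C2^{-n}(1+\rho)Y .
\end{equation}

\emph{Step 3: the field is not too small on the shell.} Suppose that $\|V\|_{\mathcal S}\le\epsilon Y$ with $\epsilon\le1$. For $0<\delta<1$ let $\G_\delta=\{x\in\cO_{3R}:\dist(x,\G)<\delta\}$. The function $\wt V(x,y)=e^{\rho y}V(x)$ is harmonic in four variables. It therefore satisfies
\[
\|\wt V\|_{2B}\le\|\wt V\|_B^{1/2}\|\wt V\|_{4B}^{1/2}
\]
for every ball $B$ with $4B\subset\cO_{26R}\times\R$.

The Lipschitz domain $\cO_{26R}$ has Harnack chains \cite{JK}. So each $x\in\cO_{3R}\setminus\G_\delta$ is reached from $\mathcal S$ by at most $C\log(2/\delta)$ such balls $B^i$, centred on $\{y=0\}$, with $B^{i+1}\subset2B^i$. The first lies in $\mathcal S\times\R$, and the last has centre $(x,0)$ and radius at least $c\delta$. Iterating, and using \eqref{outer} and the mean value inequality, we find $\kappa>0$ such that
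\[
|V(x)|\le C\delta^{-2}\epsilon^{c\delta^\kappa}e^{C(1+\rho)}Y,\qquad x\in\cO_{3R}\setminus\G_\delta .
\]
In the remaining layer, H\"older's inequality, the embedding $H^{1/2}\subset L^3$, \eqref{costabel} and \eqref{outer} give
\[
\|U\|_{\G_\delta}\le C\delta^{1/6}\|U\|_{H^{1/2}(\cO_{3R})}\le C\delta^{1/6}(1+\rho)^2Y .
\]
Choose $\delta=c_1(1+\rho)^{-12}$ with $c_1$ small, and then $\epsilon=\exp(-C_1(1+\rho)^{\nu_1})$ with $\nu_1=12\kappa+1$ and $C_1$ large. We obtain $Y\le Y/4+Y/4+X<Y$, which is impossible. Hence $\|V\|_{\mathcal S}>\epsilon Y$ for this $\epsilon$.

\emph{Step 4.} Take $n=\lceil C_2(1+\rho)^{\nu_1}\rceil$, with $C_2$ so large that the last term in \eqref{shell} is at most $\epsilon Y/2$. Then \eqref{flux} and Step 3 give $Y\le C\epsilon^{-2}(1+n/\rho)^{2n}X$. For $\rho\le1$ the integer $n$ is bounded, and this factor is at most a fixed negative power of $\rho$, times a constant. For $\rho\ge1$ it is at most $\exp(C\rho^{\nu_1}\log(2\rho))$. So \eqref{goal} holds for every $\nu>\nu_1$.
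\end{proof}

We put $k_0=\lceil2\nu-1\rceil$, where $\nu$ is any exponent for which Lemma \ref{lem:smooth} holds.

\begin{remark}\label{rem:k0}
(i) If $\Om$ is empty, or smooth and nontrapping, one may take $k_0=1$. For $|\omega|\ge1$, the cut-off outgoing Maxwell resolvent is then bounded on $L^2$ uniformly in $\omega$ \cite[Corollary 1.2]{OSWZ}. The outgoing field $U-(1-\chi)W$ has the source $\chi f_\omega-\cC W$. Hence $Y\le CX$ for $\rho\ge1$, and $\nu=1$ is admissible.

(ii) If $\G$ is $C^{1,1}$, one may take $k_0=6$. Indeed \eqref{costabel} then holds with $H^1$ in place of $H^{1/2}$ \cite{ABDG}, and the trace inequality gives $\|U\|^2_{\G_\delta}\le C\delta(1+\rho)^2Y^2$. So $\delta=c_1(1+\rho)^{-2}$ suffices. A point at distance $\delta$ from $\G$ lies in a ball of fixed radius $r_0$ contained in $\cO$, at distance $\delta$ from its boundary. The three-ball inequality with radii $r_0/8$, $r_0-\delta/2$, $r_0$ has an exponent at least $c\delta$, so $\kappa=1$. Thus $\nu_1=3$, and $\nu=7/2$ is admissible.
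\end{remark}

\section{The uniaxial PML method}

\subsection{The PML equation in Cartesian coordinates}

Let $d_j>0$, $B_2=\{|x_j|<L_j/2+d_j,\ j=1,2,3\}$ and $\Om_2=B_2\setminus\ov\Om$. Let $s_1>0$, and let $\sigma_j\ge0$ be bounded measurable functions that vanish for $|x_j|<L_j/2$. Put
\[
\alpha_j=1+s_1^{-1}\sigma_j(x_j),\qquad\mathbb B=\diag(\alpha_1,\alpha_2,\alpha_3),\qquad\mathbb T=(\det\mathbb B)\,\mathbb B^{-2}.
\]
The truncated PML problem of \cite{WYZ21}, where $\mathbb T$ is written $(\mathbb{BA})^{-1}$, is
\begin{equation}\label{pml}
\begin{cases}
\na\times E^p+\mathbb T\pa_tH^p=0,\quad\na\times H^p-\mathbb T\pa_tE^p=J&\text{in }\Om_2\times(0,T),\\
n\times E^p=0&\text{on }\pa\Om_2\times(0,T),\\
E^p(\cdot,0)=H^p(\cdot,0)=0&\text{in }\Om_2.
\end{cases}
\end{equation}
The map $\Phi$ with $\Phi_j(x)=\int_0^{x_j}\alpha_j$ is bi-Lipschitz and is the identity on $B_1$. It takes $B_2$ onto a cuboid $Q$. Define
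\[
D=\dist(B_1,\pa Q)=\min_{j,\pm}\Big(d_j+s_1^{-1}\int_0^{d_j}\sigma_j\big(\pm(L_j/2+y)\big)dy\Big),
\]
\[
\tau=(T-2D)_+,\qquad\tau_1=\min\{\tau,1\},\qquad N=T/D .
\]
The choice made in \cite{WYZ21}, with $s_1=1/T$, gives
\begin{equation}\label{wyz}
D=d+\beta T,\qquad\tau=\big((1-2\beta)T-2d\big)_+,\qquad N\le1/\beta .
\end{equation}
We write $e=(E^p-E,H^p-H)|_{\Om_1}$ and
\[
\cE_k=\sup\Big\{\max_{0\le t\le T}\|e(t)\|_{\Om_1}:\ J\in X_k,\ \|J\|_{W^{k,1}(0,T;L^2)}\le1\Big\}.
\]

\subsection{Well-posedness and exactness of the truncated PML problem}

Put $A_p=A_{Q\setminus\ov\Om}$, $v(t)=\int_0^te^{(t-t')A_p}F(t')\,dt'$ and $\cR(t)=1_{\Om_1}(e^{tA_p}-e^{tA})1_{\Om_1}$.

\begin{theorem}\label{thm:exact}
For $J\in X_0$, problem \eqref{pml} has a unique mild solution, namely $(E^p,H^p)=\diag(\mathbb B,\mathbb B)\,v\circ\Phi$. It satisfies
\[
\|\mathbb T^{1/2}E^p(t)\|^2+\|\mathbb T^{1/2}H^p(t)\|^2\le\|J\|^2_{L^1(0,t;L^2)} .
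\]
Moreover, $e(t)=0$ for $t\le2D$. For $t>2D$,
\begin{equation}\label{delay}
e(t)=\int_0^{t-2D}\cR(t-t')F(t')\,dt',\qquad\|e(t)\|_{\Om_1}\le2\|J\|_{L^1(0,t-2D;L^2)} .
\end{equation}
\end{theorem}

\begin{proof}
The map $w\mapsto\mathbb B\,w\circ\Phi$ is an isomorphism between the $H(\curl)$ spaces, and between the $H_0(\curl)$ spaces, of $Q\setminus\ov\Om$ and $\Om_2$. It satisfies
\[
\na\times(\mathbb B\,w\circ\Phi)=\mathbb T\mathbb B\,(\na\times w)\circ\Phi,\qquad\|\mathbb T^{1/2}\mathbb B\,w\circ\Phi\|=\|w\| .
\]
So \eqref{pml} is equivalent to $\pa_tv=A_pv+F$, $v(0)=0$, and $e=v-u$ in $\Om_1$. Lemma \ref{lem:speed}(b) with $\Sigma=\R^3\setminus Q$ gives $\cR(t)=0$ for $0\le t\le2D$. Finally, $\|\cR(t)\|\le2$.
\end{proof}

\subsection{Optimal convergence of the uniaxial PML method}

We begin with the method of images. Let $\gamma x=O_\gamma x+x_\gamma$ run through the group generated by the reflections in the six faces of $Q$. Put
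\[
\gamma_*(E,H)=\big((\det O_\gamma)\,O_\gamma E\circ\gamma^{-1},\ O_\gamma H\circ\gamma^{-1}\big).
\]
The operators $\gamma_*$ are unitary and commute with $A_0$. A smooth field that is invariant under all of them has zero tangential electric part on $\pa Q$. Hence, first for $f\in C_c^\infty(Q)^6$ and then by density for $f\in L^2(Q)^6$,
\begin{equation}\label{images}
e^{tA_Q}f=\sum_\gamma\gamma_*e^{tA_0}f\quad\text{in }Q ,
\end{equation}
where the sum is finite for bounded $t$. The balls $\gamma K_D$ are disjoint, since $K_D\subset Q$. So $|x_\gamma|\ge2D$ for $\gamma\ne\mathrm{id}$, and at most $(1+r/D)^3$ of the points $x_\gamma$ lie in $K_r$. For $N\ge1$ this gives
\begin{equation}\label{count}
\sum_{0<|x_\gamma|\le2T}|x_\gamma|^{-1}\le\frac{CN^2}D,\qquad\sum_{0<|x_\gamma|\le2T}|x_\gamma|^{-3}\le\frac{CN}{D^3}.
\end{equation}

In free space, a current $J$ radiates $E=(\na\operatorname{div}-\pa_t^2)P$ and $H=\na\times\pa_tP$, where $P$ is the retarded potential of $\int_0^tJ$. For $J=\zeta'(t)1_Z(x)\mathbf e_2$, with $\zeta=0$ for $t\le0$, and for $x\notin\ov Z$, this gives
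\begin{equation}\label{dipole}
E_2(x,t)=-\frac1{4\pi}\int_Z\Big[(1-\theta_2^2)\frac{\zeta''}r+(1-3\theta_2^2)\Big(\frac{\zeta'}{r^2}+\frac\zeta{r^3}\Big)\Big]dy .
\end{equation}
Here $x-y=r\theta$, and $\zeta,\zeta',\zeta''$ are evaluated at $t-r$.

The lower bounds come from the first echo. Put $\tau_0=\min\{1,\frac12\dist(\Om,\G_1),\frac14\min_jL_j\}$.

\begin{lemma}\label{lem:lower}
Let $k\ge0$ and $0<\delta\le\min\{\tau,\tau_0\}$. There is $J\in X_k$ with $\|J\|_{W^{k,1}(0,T;L^2)}\le C\delta^2$ and $\|J\|_{H^k(0,T;L^2)}\le C\delta^{3/2}$ such that, for $2D+\frac34\delta\le t\le2D+\delta$ and $j=0,1$ with $j\le k$,
\[
\|\pa_t^je(t)\|_{\Om_1}\ge c\,\delta^{k+1-j}\min\{\delta,D^{-1}\}.
\]
\end{lemma}

\begin{proof}
We first show that the obstacle has no effect on $\cR(2D+t)$ for $0<t\le\tau_0$. Let $f,f'\in L^2(\Om_1)^6$. By Lemma \ref{lem:speed},
\[
\la\cR(2D+t)f,f'\ra=\la\Delta\,S_\cO(D)f,\ S_\cO(-D)f'\ra,\qquad\Delta=S_{Q\setminus\ov\Om}(t)-S_\cO(t),
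\]
and $\Delta=1_\Xi\Delta1_\Xi$ with $\Xi=\{x:\dist(x,\R^3\setminus Q)<\tau_0\}$. Now $\dist(\Xi,\Om)\ge D+\tau_0$. By Lemma \ref{lem:speed}(b) with $\Sigma=\ov\Om$, the operators $1_\Xi\Delta1_\Xi$ and $1_\Xi S_\cO(\pm D)$ do not change when $\Om$ is removed. So up to the time $2D+\tau_0$, the error is the sum of the free fields of the images $\gamma\ne\mathrm{id}$ of the source.

We may suppose that the face $x_1=L_1/2$ of $B_1$ is at distance $D$ from $\pa Q$. Put
\[
Z=\Big\{\frac\delta{16}<\frac{L_1}2-x_1<\frac\delta8,\ |x_2|<\ell,\ |x_3|<\ell\Big\},\qquad
\ell^2=\min\Big\{\tau_0^2,\frac{\delta(2D+\delta/8)}{100}\Big\}.
\]
Then $Z\subset\Om_1$, and $Z$ is at distance at least $\tau_0$ from the other five faces of $B_1$. Let $\gamma_0$ be the reflection in the plane $x_1=L_1/2+D$. Every image $\gamma Z$ with $\gamma\ne\mathrm{id},\gamma_0$ is at distance at least $2D+2\tau_0$ from $Z$. So only $\gamma_0$ contributes to the error in $Z$.

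For $x\in Z$ and $y\in\gamma_0Z$ we have $2D+\delta/8<y_1-x_1<2D+\delta/4$. By the choice of $\ell$,
\[
2D\le r=|x-y|\le2D+\delta/2,\qquad\theta_2^2\le\frac{4\ell^2}{(2D+\delta/8)^2}\le\frac13 .
\]
Take $J=|Z|^{-1/2}\zeta'(t)1_Z\mathbf e_2$ with $\zeta(t)=t_+^{k+2}\eta(t/\delta)$. Here $\eta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The stated bounds on $J$ hold.

For the times considered, $\delta/4\le t-r\le\delta$. So all terms in the bracket of \eqref{dipole}, and their time derivatives, are nonnegative. Keeping only the first term, we get
\[
\|\pa_t^je(t)\|_Z\ge c\,\delta^{k-j}\frac{|Z|}{D+\delta}.
\]
Finally, $|Z|=\delta\ell^2/4$ and $\delta\le1$, so $|Z|/(D+\delta)\ge c\,\delta\min\{\delta,D^{-1}\}$.
\end{proof}

For the upper bounds we estimate the interaction of two waves emitted from distant balls. Let $I$ be a bounded interval and let $g\in L^2(I;L^2(K_{2R})^6)$. We write
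\[
\phi[g]=\int_Ie^{-tA_0}g(t)\,dt,\qquad\wt g(\omega)=\int_Ie^{-i\omega t}g(t)\,dt .
\]

\begin{lemma}\label{lem:inter}
Let $g,g'$ be two such sources, on intervals $I,I'$, and put $\phi=\phi[g]$ and $\phi'=\phi[g']$. Let $\varpi$ be any weight of the form \eqref{weight}, and let $0<\epsilon\le1$ and $|x_\gamma|\ge8R$. Then, with $C$ depending also on $\nu$ and $q$,
\begin{align*}
|\la\gamma_*\phi,\phi'\ra|\le{}&\frac{C\log^2(2/\epsilon)}{|x_\gamma|}
\Big(\|(1+|\xi|)^{2\nu-1}\wh{\phi^\perp}\|+\epsilon\|\varpi\wt g\|\Big)
\Big(\|(1+|\xi|^{-1})\wh{\phi'}\|+\epsilon\|\varpi\wt g'\|\Big)\\
&+\frac C{|x_\gamma|^3}\|g\|_{L^1(I;L^2)}\|g'\|_{L^1(I';L^2)} .
\end{align*}
The norms of $\varpi\wt g$ and $\varpi\wt g'$ are taken in $L^2(\R\times K_{2R})$.
\end{lemma}

\begin{proof}
Since $\Pi_0\phi=\Pi_0\int_Ig\,dt$, the kernel bound for $\Pi_0$ shows that the static parts give the last term. It remains to estimate $\la\gamma_*\phi^\perp,\phi'^\perp\ra$.

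For $\lambda>0$ and a unit vector $\mathbf e$ we have
\begin{equation}\label{sphere}
\Big|\int_{S^2}e^{i\lambda\theta\cdot\mathbf e}\,b(\theta)\,d\theta\Big|\le\frac C\lambda\|b\|_{W^{2,1}(S^2)} .
\end{equation}
To see this, use polar coordinates $(\vartheta,\varphi)$ about $\mathbf e$, put $b_0=\int b\,d\varphi$, and integrate by parts once in $\cos\vartheta$. This bounds the left side by $\lambda^{-1}(2\sup|b_0|+\int|\pa_\vartheta b_0|\,d\vartheta)$, and hence by
\[
C\lambda^{-1}\Big(\|b\|_{L^1}+\int_{S^2}\frac{|\na b|}{\sin\vartheta}\,d\theta\Big).
\]
The planar Hardy inequality $\int|\psi|/|x|\le\int|\na\psi|$, applied near the two poles, proves \eqref{sphere}.

Put $a(\rho,\theta)=\wh{\phi^\perp}(\rho\theta)$ and $\cN_j(\rho)=\rho\|a(\rho,\cdot)\|_{H^j(S^2)}$, and define $\cN_j'$ in the same way from $\phi'$. On the Fourier side, $\gamma_*$ is an orthogonal transformation followed by multiplication by $e^{-ix_\gamma\cdot\xi}$. Parseval's identity, \eqref{sphere} and Leibniz's rule give
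\begin{equation}\label{pair}
|\la\gamma_*\phi^\perp,\phi'^\perp\ra|\le\frac C{|x_\gamma|}\int_0^\infty\sum_{j=0}^2\cN_j\cN'_{2-j}\,\frac{d\rho}\rho .
\end{equation}

To control the angular derivatives, note that
\[
a(\rho,\theta)=(2\pi)^{-3/2}\sum_\pm\Pi_\pm(\theta)\int_{K_{2R}}e^{-i\rho\theta\cdot x}\,\wt g(\pm\rho,x)\,dx,
\]
where $\Pi_\pm$ are polynomials of degree two. Put $G(\rho)=\sum_\pm\|\wt g(\pm\rho)\|$ and $\rho_1=\min\{\rho,1\}$. By Taylor's formula, the component of $a$ of degree $\ell+2$ has norm at most $CG(2R\rho)^\ell/\ell!$. This is at most $CG(\rho_1/4)^\ell$ when $\ell\ge8eR(1+\rho)$. Split $a$ at the degree
\[
n=\big\lceil8eR(1+\rho)^\nu+\log_2(1/\epsilon)\big\rceil+q+1 .
\]
For $j\le2$ we obtain
\[
\cN_j\le Cn^j\cN_0+C\rho\,(\rho_1/2)^{n-1}G\le Cn^j\big(\cN_0+\rho_1e^{-\rho}\epsilon\varpi G\big),
\]
and likewise for $\cN_j'$. Moreover,
\[
n^2/\rho\le C\log^2(2/\epsilon)\,(1+\rho)^{2\nu-1}(1+\rho^{-1}).
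\]
Insert these bounds in \eqref{pair} and apply the Cauchy--Schwarz inequality.
\end{proof}

Put $\Lambda_k=1$ for $k\ge k_0$, and $\Lambda_k=\log^2(2+\tau)$ for $1\le k<k_0$.

\begin{lemma}\label{lem:upper}
If $D\ge8R$, $\tau>0$ and $k\ge1$, then $\cE_k\le CN^3\Lambda_k/D$. The same bound holds with $\log^2(2+\tau)$ in place of $\Lambda_k$.
\end{lemma}

\begin{proof}
By density, let $J$ be smooth in time and zero near $t=0$, with $\|J\|_{W^{k,1}(0,T;L^2)}\le1$. Then $\|\pa_t^jv\|\le1$ for $j\le k$. Fix $t\in(2D,T]$ and $f'\in L^2(\Om_1)^6$ with $\|f'\|=1$. Put
\[
z(t')=e^{(t'-t)A}f',\qquad g=\cC v,\qquad g'=\cC z .
\]

\emph{Step 1: a formula for the error.} By \eqref{comm}, $(1-\chi)v$ solves Maxwell's equations in the empty box $Q$ with the source $g$. By \eqref{images}, $(1-\chi)v=w+r$ in $Q$, where
\[
w(t')=\int_0^{t'}e^{(t'-t'')A_0}g(t'')\,dt'',\qquad r=\sum_{\gamma\ne\mathrm{id}}\gamma_*w .
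\]
The field $r$ solves $\pa_tr=\cM r$ in $Q$. Put $y=w+\chi(v+r)$. This field equals $v-(1-\chi)r$ in $Q\setminus\ov\Om$ and equals $w$ outside $K_{2R}$. Hence $y(t')\in\dom A$, $y(0)=0$ and $\pa_ty=Ay+F-\cC r$, and $y=v$ in $\Om_1$. Duhamel's formula gives
\begin{equation}\label{echo}
\la e(t),f'\ra=-\int_0^t\la r,g'\ra\,dt'
=-\sum_{\gamma\ne\mathrm{id}}\ \iint_{0<t''<t'<t}\la\gamma_*e^{-t''A_0}g(t''),\,e^{-t'A_0}g'(t')\ra\,dt''dt'.
\end{equation}
Since $g$ is built from the PML solution, this identity accounts for all multiple reflections.

The integrand vanishes if $0\le t'-t''<|x_\gamma|-4R$. So only $|x_\gamma|\le2T$, $t''\le t-2D+4R$ and $t'\ge2D-4R$ contribute. Divide $[0,t-2D+4R]$ into at most $CN$ intervals $I=[a,b]$ of length at most $D/2$. For $t''\in I$, the times $t'\in(t'',b)$ do not contribute, because $D/2<2D-4R$. Put $I'=[a',t]$ with $a'=\max\{b,2D-4R\}$. Then \eqref{echo} becomes
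\begin{equation}\label{split}
\la e(t),f'\ra=-\sum_{0<|x_\gamma|\le2T}\ \sum_I\la\gamma_*\phi,\phi'\ra,\qquad\phi=\phi[g|_I],\quad\phi'=\phi[g'|_{I'}] .
\end{equation}
Both $I$ and $I'$ have length at most $\tau+4R$. In the rest of the proof, $\wt g$ and $\wt g'$ refer to these intervals.

\emph{Step 2: the emitted wave.} We have $\dist(K_{2R},\pa Q)\ge D/2\ge|I|$. So Lemma \ref{lem:speed} and Duhamel's formula in $Q$ give
\[
e^{bA_0}\phi=\int_Ie^{(b-t'')A_Q}g(t'')\,dt''=(1-\chi)v(b)-e^{(b-a)A_Q}(1-\chi)v(a).
\]
Thus $\|\phi\|\le2$, and in the same way $\|\phi[\pa_t^kg|_I]\|\le2$. Integration by parts gives
\[
A_0^k\phi=\phi[\pa_t^kg|_I]-\sum_{j<k}\Big[e^{-t''A_0}A_0^{k-1-j}\pa_t^jg(t'')\Big]_{t''=a}^{t''=b}.
\]
Near $\supp\na\chi$, the field $v$ is divergence free and $\cM v=\pa_tv$. Interior regularity therefore bounds the boundary terms by $C\sum_{j<k}\sup\|\pa_t^jv\|\le C$. Hence
\begin{equation}\label{emit}
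\|(1+|\xi|)^k\wh{\phi^\perp}\|\le C .
\end{equation}

\emph{Step 3: the dual wave.} Since $(1-\chi)f'=0$, formula \eqref{comm} gives $\phi'=-e^{-a'A_0}(1-\chi)z(a')$. So $\|\phi'\|\le1$. Write $f'=f_0+Ah$ as in Lemma \ref{lem:hardy}. Then $z(a')-f'=Ah_1$, where $h_1=(e^{(a'-t)A}-1)h$ and $\|h_1\|\le C$. Therefore
\[
(1-\chi)z(a')=A_0\big((1-\chi)h_1\big)+\cC h_1 .
\]
The Fourier transform of the first term is $iM(\xi)$ times a function of bounded $L^2$ norm. The second term is supported in $K_{2R}$, so its Fourier transform is bounded in both $L^2$ and $L^\infty$. Since $|\xi|^{-1}\in L^2_{\rm loc}(\R^3)$, we obtain
\begin{equation}\label{dual}
\|(1+|\xi|^{-1})\wh{\phi'}\|\le C .
\end{equation}

\emph{Step 4: the choice of weight.} For any $k\ge1$ we may take $\nu=q=1$ and $\epsilon=(2+\tau)^{-1}$. Plancherel's theorem then gives
\[
\epsilon\|\varpi\wt g\|+\epsilon\|\varpi\wt g'\|\le C\epsilon(\tau+4R)^{1/2}\le C .
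\]
For $k\ge k_0$ we may instead take $\epsilon=1$ and the weight of Lemma \ref{lem:smooth}. That lemma gives $\|\varpi\wt g'\|\le C$ directly. By Lemma \ref{lem:speed}(b), $\cC e^{t'A_p}=\cC e^{t'A}$ on $L^2(Q\setminus\ov\Om)^6$ for $|t'|\le D/2$. So for $t''\in I$,
\[
g(t'')=\cC e^{(t''-a)A}v(a)+\int_a^{t''}\cC e^{(t''-t')A}F(t')\,dt' .
\]
Lemma \ref{lem:smooth} and Minkowski's inequality now give $\|\varpi\wt g\|\le C(\|v(a)\|+\|F\|_{L^1(I;L^2)})\le C$.

In both cases $2\nu-1\le k$. By Lemma \ref{lem:inter}, \eqref{emit} and \eqref{dual},
\[
|\la\gamma_*\phi,\phi'\ra|\le C\log^2(2/\epsilon)\,|x_\gamma|^{-1}+CDT\,|x_\gamma|^{-3}.
\]
Summing in \eqref{split} by means of \eqref{count} gives $|\la e(t),f'\ra|\le C\log^2(2/\epsilon)N^3/D$.
\end{proof}

We can now prove the main result. Define
\[
\cB_0=1,\qquad\cB_k=\tau_1^{k-1}\min\{\tau_1,\ N^3\Lambda_k/D\}\quad(k\ge1).
\]

\begin{theorem}\label{thm:main}
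Let $\Om$ be any bounded Lipschitz obstacle, and let $T$, $s_1$, $d_j$ and $\sigma_j$ be arbitrary as above.

{\rm(i)} For every $k\ge0$, $\cE_k=0$ if and only if $T\le2D$.

{\rm(ii)} If $T>2D$, then $c\le\cE_0\le2$, and for $k\ge1$,
\begin{equation}\label{main}
c\,\tau_1^{k-1}\min\Big\{\tau_1,\frac1D\Big\}\ \le\ \cE_k\ \le\ C\,\tau_1^{k-1}\min\Big\{\tau_1,\frac{N^3\Lambda_k}D\Big\}.
\end{equation}
More precisely, $\max_t\|e(t)\|_{\Om_1}\le C\cB_k\|J\|_{W^{k,1}(0,\tau;L^2)}$ for all $k\ge0$ and $J\in X_k$. The constants depend only on $\Om$, $B_1$ and $k$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:exact} gives $\cE_k=0$ for $T\le2D$, and also $\cE_0\le2$. Let $\tau>0$. Lemma \ref{lem:lower} gives $\cE_k\ge c\,\delta^{k-1}\min\{\delta,D^{-1}\}$ for every $\delta\le\min\{\tau,\tau_0\}$. Take $\delta=\min\{\tau,\tau_0\}$ if $k\ge1$, and $\delta=\min\{\tau,\tau_0,D^{-1}\}$ if $k=0$. This proves the lower bounds and completes (i).

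Since $J$ starts from rest, \eqref{delay} gives
\[
\|e(t)\|_{\Om_1}\le2\|J\|_{L^1(0,\tau;L^2)}\le2\tau_1^k\|J\|_{W^{k,1}(0,\tau;L^2)} .
\]
This proves the upper bound if $k=0$ or $D<8R$.

Now let $k\ge1$ and $D\ge8R$. By \eqref{delay}, changing $J$ after the time $\tau$ does not change $e$ on $[0,T]$. If $\tau\ge1$, replace $J$ by an extension of $J|_{(0,\tau)}$ with comparable $W^{k,1}$ norm, and apply Lemma \ref{lem:upper}. If $\tau<1$, extend $J|_{(0,\tau)}$ evenly about $\tau$ and then by zero. Apply Lemma \ref{lem:upper} with $k=1$, and use
\[
\|J\|_{W^{1,1}(0,\tau;L^2)}\le2\tau^{k-1}\|\pa_t^kJ\|_{L^1(0,\tau;L^2)} .
\]
In both cases $\|e(t)\|_{\Om_1}\le C\tau_1^{k-1}N^3\Lambda_kD^{-1}\|J\|_{W^{k,1}(0,\tau;L^2)}$. Taking the smaller of the two bounds finishes the proof.
\end{proof}

The two sides of \eqref{main} have the same order if $N$ is bounded and $k\ge k_0$. They also have the same order, for all $k\ge1$ and all $N$, if $\tau\le1$ or $D\le1$. Together with \eqref{wyz}, this proves \eqref{threshold} and \eqref{new}. In the norms of \cite{WYZ21} the result reads as follows.

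\begin{corollary}\label{cor}
Let $k\ge1$ and $J\in X_k\cap H^k(0,T;L^2(\Om_1)^3)$. If $T\le2D$, then $e=0$. Otherwise
\begin{align*}
\|e\|_{L^2(0,T;H(\curl,\Om_1))}&\le C\,\tau\,\cB_{k-1}\|J\|_{H^k(0,\tau;L^2)},\\
\|e\|_{L^\infty(0,T;H(\curl,\Om_1))}&\le C\,\tau^{1/2}\cB_{k-1}\|J\|_{H^k(0,\tau;L^2)}.
\end{align*}
For $k\ge2$ and $\tau\le1$, both bounds are attained up to a constant factor.
\end{corollary}

\begin{proof}
In $\Om_1$ we have $\cM e=\pa_te$, and $\pa_te$ is the error for the source $\pa_tJ\in X_{k-1}$. Apply Theorem \ref{thm:main} with the index $k-1$ to $J$ and to $\pa_tJ$, and use the Cauchy--Schwarz inequality on $(0,\tau)$. This gives the second bound. The first follows because $e$ vanishes outside $[2D,2D+\tau]$. Sharpness is the case $j=1$, $\delta=\min\{\tau,\tau_0\}$ of Lemma \ref{lem:lower}.
\end{proof}

\begin{remark}
Corollary \ref{cor} with $k=1$ already implies \eqref{old} and its $L^\infty$ counterpart. Indeed, $e=0$ unless $\beta<1/2$ and $T>2d$, and in that case $e^{-\beta}>e^{-1/2}$. For fixed $\beta>0$ and $k>k_0$, the two factors in the corollary are $O(1)$ and $O(T^{-1/2})$ as $T\to\infty$. The corresponding factors in \cite{WYZ21} grow like $T^{20}$ and $T^{41/2}$.
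\end{remark}

\subsection{The dependence on $T/D$}

One might hope that \eqref{new} holds with constants independent of $N$, and hence uniformly as $\beta\to0$. This is false for every obstacle. Even in free space, the order of the error for large $N$ is arithmetic. Let $r_3(n)$ be the number of $\mathbf z\in\mathbb Z^3$ with $|\mathbf z|^2=n$, and put $\mathfrak r(x)=\max_{1\le n\le x}r_3(n)/\sqrt n$. This function is unbounded. Indeed, Hurwitz's formula \cite{Gro} gives $r_3(n^2)=6n\prod_{p\mid n}(1+2/p)$ when $n$ is a product of distinct primes $p\equiv3\pmod 4$.

\begin{proposition}\label{prop:long}
Let $k\ge1$.

{\rm(a)} For every fixed $Q$, $\liminf_{T\to\infty}\cE_k\ge c$, where $c$ is independent of $Q$.

{\rm(b)} Let $\Om=\emptyset$ and let $B_1$ and $Q$ be concentric cubes. There is $C_*$, depending only on $B_1$, such that for $N\ge10$ and $D\ge C_*N$,
\[
c\,\mathfrak r(N^2/100)\le D\,\cE_k\le C\,\mathfrak r(N^2).
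\]
\end{proposition}

\begin{proof}
(a) Fix $f=(\na\times\psi,0)$ with $\psi\in C_c^\infty(\Om_1)^3$ and $\|f\|=1$. Take $F=\zeta(t)f$, where $0\le\zeta\in C_c^\infty(0,t_0)$, $\int\zeta=1$ and $t_0\|\cM f\|\le1/4$. Then $|\la v(t),f\ra-\la e^{tA_p}f,f\ra|\le1/4$ for $t>t_0$. By the $H^{1/2}$ regularity recalled in Section 2, $A_p$ has pure point spectrum. So $\la e^{tA_p}f,f\ra$ is almost periodic, and it tends to $1$ along some sequence $t_n\to\infty$.

Letting $I$ increase to $\R$ in Lemma \ref{lem:smooth} shows that the spectral measure of $f$ for $A$ has a locally square integrable density away from $0$. It has no atom at $0$, since $f\in\ran A$. So $\la u(t),f\ra\to0$ by the Riemann--Lebesgue lemma. Hence $\liminf\|e(t_n)\|_{\Om_1}\ge3/4$ for this fixed source.

(b) Here $x_\gamma=2a\mathbf z$ with $\mathbf z\in\mathbb Z^3$ and $a=D+L_1/2\le2D$. Only $|\mathbf z|\le N$ contributes, and distinct values of $|x_\gamma|$ in this range differ by at least $D/N\ge C_*$. At distance $r\ge1$ from the source, the radiated field is bounded by $C$ times the retarded integral of
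\[
\frac{|\pa_tJ|+|J|}r+\frac1{r^3}\Big|\int_0^tJ\Big| .
\]
Spheres meet $B_1$ in sets of bounded area, so Schur's test and \eqref{images} give
\[
\|e(t)\|_{B_1}\le C\sum_{0<|\mathbf z|\le N}\Big(\frac1{|x_\gamma|}\int_{|t-t'-|x_\gamma||\le\diam B_1}(\|J\|+\|\pa_tJ\|)\,dt'+\frac{\|J\|_{L^1(0,T;L^2)}}{|x_\gamma|^3}\Big).
\]
For large $C_*$, the time intervals belonging to different values of $|\mathbf z|$ are disjoint. The second terms sum to at most $CN/D^3$ times $\|J\|_{L^1(0,T;L^2)}$. This proves the upper bound.

For the lower bound, let $Z\subset B_1$ be a fixed ball about $0$ of radius at most $1/4$. Take $J=\zeta'1_Z\mathbf e_2$, where $\zeta\in C_c^\infty(0,2)$ and $\zeta''=1$ on $[\frac12,\frac32]$. Let $1\le n\le N^2/100$ and $t=4a\sqrt n+1$, so that $t\le T$. At this time only the images with $|\mathbf z|^2=4n$ reach $Z$. All coordinates of such a $\mathbf z$ are even, so these $r_3(n)$ images are translations. By symmetry, $1-z_2^2/|\mathbf z|^2$ has the mean value $2/3$ over them. So by \eqref{dipole}, the second component of the electric error in $Z$ equals
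\[
-\frac{|Z|\,r_3(n)}{16\pi a\sqrt n}\Big(\frac23+O(D^{-1})\Big).
\]
Maximizing over $n$ completes the proof.
\end{proof}

\section{Conclusions}

The real-stretched uniaxial PML is exact up to the round-trip time $2D$ and no longer. After that time, the worst-case error for $k\ge1$ has the order $\tau_1^{k-1}\min\{\tau_1,D^{-1}\}$, provided that $T/D$ is bounded and $k\ge k_0$. Its dependence on the layer is therefore a threshold combined with an algebraic law. The layer itself is lossless: it delays the echo by shortening the wavelength, which a discretization must then resolve.

Three questions remain open. For $1\le k<k_0$ we do not know whether the factor $\log^2(2+\tau)$ is needed. The power $N^3$ is not claimed to be optimal, although Proposition \ref{prop:long} shows that some growth in $N$ must occur. Finally, the estimates of Corollary \ref{cor} are shown to be sharp only for $k\ge2$ and $\tau\le1$.

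\end{document}
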